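\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vw}{\vec{w}}
\newcommand{\zKt}{\mathrm{zKt}}
\newcommand{\Ex}{\mathrm{E}}

\begin{document}

\title{Active Self-Assembly Runs Any Computation\\in Logarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the power and the speed of the \emph{nubot} model of active self-assembly (Woods et al., ITCS 2013), the general model of which insertion systems are a one-dimensional special case.
First, every connected pattern that a Turing machine computes in $T$ steps from an input of length $n$ is assembled, without scaling or error, in $O(\log(n+T))$ expected time by a rule set that depends only on the machine.
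Second, this is optimal: whatever is assembled in expected time $t$ is computed by a zero-error randomized machine in time $n^{O(1)}2^{O(t)}$.
So logarithmic-time nubots decide exactly the languages in $\mathrm{ZPP}$, including the $\mathrm{P}$-complete ones.
This answers a question of Chen, Xin, and Woods, who had reached $\mathrm{NC}$ in polylogarithmic time.
It also follows that the least sum of seed length and assembly time of a pattern is, up to constant factors, its zero-error Levin complexity.
\end{abstract}

\section{Introduction}

The theory of \emph{algorithmic self-assembly} asks which structures can be built by simple particles following local rules, and how quickly.
In passive models such as Winfree's abstract Tile Assembly Model~\cite{Winfree}, particles attach to the boundary of a motionless assembly.
There the number of tile types needed for a scaled shape is governed by its Kolmogorov complexity~\cite{SW}, but growth is slow, because the diameter increases at most linearly with time.
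In \emph{active} self-assembly, particles also push the existing assembly apart, and growth can be exponential.

The simplest active model is the \emph{insertion system} of Dabby and Chen~\cite{DC}, in which stateless monomers enter a linear polymer.
Hescott, Malchik, and Winslow took up both questions for this model.
They identify its languages as the context-free ones, and give time bounds of order $\log^{5/3} n$ for deterministic construction of a polymer of length $n$~\cite{HMW} and $\log^{3/2} n$ for non-deterministic construction~\cite{HMW2}.

Insertion systems are a special case of the \emph{nubot} model of Woods et al.~\cite{Nubots}, and for that model both questions have remained open.
Woods et al.\ build any computable shape in time polylogarithmic in its size, \emph{plus} the time a Turing machine needs to compute one pixel.
Chen, Xin, and Woods~\cite{CXW} decide every language in $\mathrm{NC}$ in polylogarithmic time, and ask for the best lower and upper bounds on the power of polylogarithmic-time nubots with a unique terminal assembly.
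These constructions gain their speed from parallelism, and do not accelerate an inherently sequential computation.

We show that sequential computation is no obstacle: $T$ steps of any Turing machine cost $O(\log T)$ expected time (Theorem~\ref{thm:main}), and no further speed-up is possible (Theorem~\ref{thm:converse}).
This determines the languages decided in logarithmic, polylogarithmic, and polynomial time (Corollary~\ref{cor:classes}), and the optimal cost of every individual pattern (Corollary~\ref{cor:kt}).
The results hold both with and without the random agitation of~\cite{Nubots}.

The speed-up comes from storing the computation in the positions of interlocking rigid blocks, as in Bennett's clockwork Turing machine~\cite{Bennett82}.
A single monomer acts only a constant number of times per unit time, but $M$ monomers together can shake the frame holding the blocks $\Theta(M)$ times, and $M$ monomers can be grown in $O(\log M)$ time.

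Our theorems concern the model with its standard kinetics, in which a rigid body of any size moves in one step.
Chen et al.~\cite{Agitation} observe that large objects therefore move faster than small ones, use this to build squares and lines by agitation alone, and suggest studying slower rates.
We do not propose a laboratory method for speeding up computation.
The results measure exactly how much the standard kinetics grant.

\section{Definitions}

Section~\ref{sec:nubots} recalls the nubot model from~\cite{CXW,Nubots}, and Section~\ref{sec:patterns} defines what it means to assemble or compute a pattern.
Section~\ref{sec:tools} adapts two known programming techniques to our needs.

\subsection{Nubots}
\label{sec:nubots}

\textbf{Configurations.}
The triangular grid is $\mathbb{Z}^2$ with the six \emph{directions} $\vx, \vy, \vw, -\vx, -\vy, -\vw$, in cyclic order, where $\vx=(1,0)$, $\vy=(0,1)$, and $\vw=(-1,1)$.
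Rows are parallel to $\vx$ and columns to $\vy$.
A \emph{configuration} is a finite set of \emph{monomers} at distinct grid points, each with a state from a finite set, together with a \emph{rigid}, \emph{flexible}, or null bond between each pair of neighbors.

A set $S$ of monomers is \emph{$v$-free}, for a direction $v$, if translating $S$ by $v$ causes no overlap, preserves the relative position of rigidly bonded monomers, and keeps flexibly bonded monomers adjacent.
Each of these conditions has the form ``if $A$ moves then $B$ moves'', so $v$-free sets are closed under union and intersection.
A set is $v$-free if and only if its complement is $(-v)$-free.

\textbf{Rules.}
A \emph{rule} $(s_1,s_2,b,u)\to(s_1',s_2',b',u')$ applies to two neighboring grid points with contents $s_1,s_2$, bond $b$, and relative position $u$.
At most one of $s_1,s_2$ is empty.
If $u'=u$, the rule changes the contents and the bond, and may create or delete monomers.

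Otherwise the rule is a \emph{movement rule}, which we say \emph{rotates} the bond from $u$ to $u'$.
Here both points hold monomers, and $u'$ is next to $u$ in the cyclic order.
One monomer is chosen as the \emph{arm}, and $v$ is the direction in which it must move to make the relative position $u'$.
The smallest $v$-free set containing the arm, computed without the bond $b$, moves by $v$.
If that set contains the other monomer, the rule is \emph{blocked} and does not apply.

\textbf{Time.}
Every possible application of a rule occurs at rate $1$, which defines a continuous-time Markov chain.
The choice of arm is called non-deterministic in~\cite{CXW,Nubots}; in the Markov chain we take the two choices to be equally likely.
In the model \emph{with agitation}, for each monomer $A$ and direction $v$, the smallest $v$-free set containing $A$ also moves by $v$ at rate $1$.
Every statement below holds in both models, with the same rule sets.

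\subsection{Patterns and machines}
\label{sec:patterns}

A \emph{chain} is a path of rigid bonds.
A \emph{line} is a chain whose bonds all point in direction $\vx$, and we identify it with the string of its states.
A \emph{pattern} is a non-empty connected configuration with rigid bonds between all neighbors, whose states come from a fixed set of \emph{colors} disjoint from the input symbols.
Patterns are considered up to translation, and are encoded as bitmaps of their bounding boxes.
Shapes and linear polymers are special cases.

A finite rule set \emph{assembles $P$ from $p$ in expected time $t$} if no rule applies to the pattern $P$, and the Markov chain started from the line $p\in\{0,1\}^+$ reaches $P$ with probability $1$ and in expected time $t$.
Every trajectory can then be extended to $P$, so the system is confluent in the sense of~\cite{CXW}.
A rule set \emph{decides} a language if, from each $p$, it assembles a single monomer whose color says whether $p$ is in the language.

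A probabilistic Turing machine \emph{computes $P$ from $p$ in time $T$} if on input $p$ it always halts within $T$ steps, outputs $P$ with probability at least $1/2$, and otherwise outputs ``fail''.
Deterministic machines are a special case.

\subsection{Barriers and folding}
\label{sec:tools}

As usual, we describe rule sets as local algorithms.
Bonded monomers exchange a message by a rule that records it in both states, so a connected group of bounded size can act as a finite automaton.
Unbonded neighbors interact only where we say so.

Except where noted, the whole configuration is connected by rigid bonds.
Agitation then only translates it.
A rotation is blocked if the bond lies on a rigid cycle.
Otherwise it translates one of two rigid parts relative to the other, with the same outcome for either arm.

A routine is \emph{shallow} if its events can be divided into $O(1)$ levels, such that a pending event stays enabled once all events of earlier levels have occurred.
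A shallow routine with $N$ events takes $O(\log N)$ expected time, since each level waits for at most $N$ exponential variables of rate at least $1$.

The first tool is a version of the synchronization routines of~\cite{CXW,Nubots}.

\begin{lemma}
\label{lem:barrier}
Suppose each monomer of a chain eventually declares itself \emph{ready}, and by then its chain bonds have their final direction, which is the same along the whole chain.
Suppose there is room on one side of the chain for a parallel chain.
Then there is a shallow routine, called a \emph{barrier}, that \emph{releases} every monomer, and releases none before all are ready.
If there is room on both sides, a designated leader can also send a bit to all monomers.
\end{lemma}

\begin{proof}
Say the direction is $\vx$ and there is room below.
Each ready monomer creates a \emph{helper} in direction $-\vy$, attached by a rigid \emph{rung}.
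Helpers of consecutive monomers bond rigidly.
Once a helper is bonded to all of its intended neighbors, its rung becomes flexible.
The leader instead tries to rotate its rung from $-\vy$ to $-\vw$.
This is blocked until the row of helpers is complete and all other rungs are flexible, because an incomplete run of helpers ends in a rigid rung.

The rotation shifts the whole row.
Each monomer sees the new direction of its rung and makes the rung rigid.
Once its neighbors have done the same, it deletes its helper and is released.
At all times every run of helpers has a rigid rung.

To send a bit, build helpers on both sides, and soften a monomer's rungs only when both of its helpers are fully bonded.
The leader shifts the upper or the lower row, and each monomer then makes both rungs rigid.
\end{proof}

Successive barriers use different helper states.
A released monomer may begin its next task while old helpers remain elsewhere.
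They can postpone a rotation or a creation, but their removal needs no space, so they add only $O(1)$ levels.
A bounded number of monomers at each end of the chain may be excused from making helpers, and report to the nearest monomer that has one.

For a line carrying straight side chains, we get a barrier for the whole structure from three rounds.
First each side chain runs a barrier, then the line does, and then each side chain does again.

The second tool is folding, used in~\cite{Nubots} and studied in depth by Kostitsyna, Wood, and Woods~\cite{KWW}.

\begin{lemma}
\label{lem:fold}
Suppose each bond of a chain makes a prescribed bounded sequence of rotations among $\vy,\vx,-\vw,-\vy$, and no bond that ever has direction $\vy$ is next to one that ever has direction $-\vy$.
Then no rotation is blocked, so the routine is shallow.
If the final chain is a line, the routine can be followed by a barrier.
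\end{lemma}

\begin{proof}
For any combination of directions, the chain visits columns from left to right and traverses each in one direction.
So it never overlaps itself.
A monomer whose bonds have direction $\vx$ is alone in its column, so a helper below it obstructs nothing.
\end{proof}

In particular, a line can be \emph{dilated} by any constant factor.
To insert a monomer into the bond $AB$, create it above $A$, bond it to $A$ and $B$, cut $AB$, and rotate the new bonds from $\vy$ and $-\vw$ to $\vx$.
The reverse steps undo a dilation.

\section{The Computational Power of Rigid Motion}
\label{sec:power}

Chen, Xin, and Woods simulate a Boolean circuit layer by layer, so their running time grows with its depth.
Here we show that a long enough blank tail lets a line carry out any polynomial-time computation in logarithmic time.

Throughout this section, $F$ is a length-preserving function computed in polynomial time by a deterministic one-tape machine $\mathcal{D}$.
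The ends of the input are marked, and $\mathcal{D}$ never leaves the input cells.

\begin{theorem}
\label{thm:eval}
There are a constant $c$ and a rule set that turn any line $u\,\square^{M-s}$, with $|u|=s<M$, into the line $F(u)\,\square^{M-s}$.
The routine uses $O(M)$ monomers, ends with a barrier, and takes $O(\log M+s^c/\sqrt{M})$ expected time.
\end{theorem}

Almost none of the steps of $\mathcal{D}$ can wait for a particular monomer to change state, so they must be made by motion alone.
The difficulty is that fast motion is indiscriminate.
When a frame is jerked, every loose part that can stay behind does so, much as in the tilt model of Becker et al.~\cite{Tilt}.
We therefore need a planar mechanism that can only ever move one step forward or one step back in the computation.

We build it in two steps.
Lemma~\ref{lem:path} turns the computation into a path in a graph of words.
Lemma~\ref{lem:clock} realizes that path exactly with sliding blocks.
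Sliding blocks were already known to encode computations, by work of Hearn and Demaine~\cite{HD}; what we need in addition is a mechanism with no spare motion.

Let $\Lambda$ be an alphabet and $H\subseteq\Lambda^2$.
Following Wrochna~\cite{Wrochna}, an \emph{$H$-word} is a word in which every pair of consecutive entries belongs to $H$.
Two $H$-words are \emph{adjacent} if they differ in exactly one entry.

\begin{lemma}
\label{lem:path}
There are $\Lambda$ and $H$ such that, for every input $u$ and $\ell>|u|$, there is an $H$-word $z(u,\ell)$ of length $\ell+4$ with the following properties.
\begin{enumerate}
\item Its component in the adjacency graph is a path with at least $\ell$ vertices.
\item Each word on the path displays a string of $|u|$ symbols and a flag.
If the flag is set, the string is $F(u)$.
The flag is set in all but $|u|^{O(1)}$ of the words.
\item Each entry of $z(u,\ell)$ is determined by $O(1)$ nearby symbols of $u\,\square^{\ell-|u|}$.
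Each displayed symbol is determined by $O(1)$ nearby entries, and the flag by the first $O(1)$ entries.
\end{enumerate}
\end{lemma}

\begin{proof}
We make the computation reversible by keeping a history~\cite{Bennett73}, which is carried away on a moving track as in~\cite{Morita}.
We then apply Wrochna's encoding~\cite{Wrochna}, with one change that removes its triangles.

Assume that $|u|\ge2$, that the head of $\mathcal{D}$ moves at every step, and that its last change to the tape is to put a flag on the first cell.
After that it moves back and forth forever.

\textbf{A reversible machine.}
A \emph{cell} consists of a tape symbol, a left slot and a right slot that may each hold a state of $\mathcal{D}$, and a record slot.
Define a map $\pi$ that fixes every cell holding no state.
On a cell with exactly one state and no record, $\pi$ performs the transition of $\mathcal{D}$.
It writes the new symbol, puts the new state in the slot for its direction of motion, and records the old symbol, state, and slot.
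This map is injective, so we may extend it to a permutation of all cells.

The machine $\mathcal{B}$ has as tape letters the cells, two markers $\vdash$ and $\dashv$, and $\square$.
Its head carries a state slot and a record slot, and repeats four passes between the markers.
At each cell it does the following.
\begin{enumerate}
\item Moving right: apply $\pi$, then swap the right slot and the record slot with the carried slots.
\item Moving left: swap the left slot with the carried state slot.
\item Moving right: swap the record slot with the carried record slot.
\item Moving left: nothing.
\end{enumerate}
At $\vdash$, carrying nothing, it turns around and begins the next pass.
At $\dashv$ in pass $i\in\{1,3\}$, carrying no state, it writes a cell with a new symbol $\circ$ and the carried record, and moves right in a special state $e_i$.
In state $e_i$ it replaces $\square$ by $\dashv$ and begins pass $i+1$, carrying nothing.
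There are no other transitions.

The transition function of $\mathcal{B}$ is injective, and each state is entered from only one direction.
Start $\mathcal{B}$ on ${\vdash}\,u\,\square^{\ell-|u|}$, in state $e_3$ on the first $\square$, with the initial state of $\mathcal{D}$ in the first cell.
This configuration has no predecessor, because $u$ does not contain $\circ$.

In each round of four passes, the head of $\mathcal{D}$ moves one cell and all records move two cells to the right.
So the cell under that head has no record when $\pi$ is applied, and each round simulates one step of $\mathcal{D}$.
The flag appears after $|u|^{O(1)}$ steps of $\mathcal{B}$, unless the tape is exhausted earlier.
The run ends when $\mathcal{B}$ tries to leave the right end of the tape.

\textbf{Changing one letter at a time.}
Write $[q,a]$ for a letter $a$ under the head in state $q$.
For each right-moving transition $\tau\colon(q,a)\mapsto(q',a')$ of $\mathcal{B}$ and each tape letter $b$, introduce letters $\tau$ and $b^\tau$ and four symmetric \emph{replacements}
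\[
[q,a]\,b\;\leftrightarrow\;\tau\,b\;\leftrightarrow\;\tau\,b^\tau\;\leftrightarrow\;a'\,b^\tau\;\leftrightarrow\;a'\,[q',b].
\]
Use the mirror images for left-moving transitions.
The run of $\mathcal{B}$ becomes a sequence of distinct strings $w_0,w_1,\dots$.
By determinism and reversibility, the only replacements that apply to $w_i$ are those leading to $w_{i-1}$ and $w_{i+1}$.
They act on two-letter windows that are equal or overlap.

\textbf{The relation.}
Put a guard letter $\alpha$ before each string and a guard letter $\omega$ after it.
The alphabet $\Lambda$ consists of
\begin{itemize}
\item the replacements;
\item the pairs $ab$ with $a\ne\omega$ and $b\ne\alpha$ that occur in \emph{at most one} replacement;
\item two end entries $\triangleright$ and $\triangleleft$.
\end{itemize}
The pair $ab$ has left letter $a$ and right letter $b$.
A replacement has the left and right letters of both of its sides.
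The entry $\triangleright$ has only the right letter $\alpha$, and $\triangleleft$ has only the left letter $\omega$.
Let $(z,z')\in H$ if a right letter of $z$ is a left letter of $z'$, and $z,z'$ are not both replacements.

Let $E(w)$ list the consecutive pairs of $\alpha w\omega$ between $\triangleright$ and $\triangleleft$.
If a replacement $\rho$ applies to $w$, let $E(w,\rho)$ be $E(w)$ with that window's entry changed to $\rho$.
Every $E(w_i,\rho)$ is an $H$-word.
So is $E(w_i)$, unless two replacements apply to the same window of $w_i$.
Put $z(u,\ell)=E(w_0)$.

\textbf{The component is a path.}
The end entries cannot change.
If neither neighbor of an entry is a replacement, the neighbors fix its two letters.
The entry must then be that pair, or a replacement having that pair as a side.
Hence the words adjacent to $E(w_i)$ are the words $E(w_i,\rho)$.

Now consider $E(w_i,\rho)$, with $\rho$ in position $j$.
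Entries at distance at least $2$ from $j$ cannot change, since no replacement applies to their windows.
Entries $j\pm1$ must remain pairs and keep their outer letters.
As $\rho$ alters just one letter, exactly one of these two entries can change, in exactly one way.
The result is $E(w',\rho)$, where $w'$ is obtained from $w_i$ by $\rho$.
Finally, entry $j$ has exactly one other value: the second replacement for that window if there is one, and the pair otherwise.

So the component is a path that visits each $w_i$ in order, at most three times.
Every letter of $w_i$ can be read from a nearby pair.
We display the tape symbols of $\mathcal{D}$ in these letters, reading $\tau$ as the letter it overwrites.
The three properties follow.
\end{proof}

\begin{lemma}
\label{lem:clock}
Fix $H$.
For each $n\ge2$ there is a \emph{clockwork} consisting of a rigid \emph{frame} and $O(n)$ rigid blocks of bounded size, connected by flexible bonds called \emph{joints}.
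The frame contains a line, and the clockwork lies in a strip of bounded height above it and is periodic except at its ends.
It has a placement for each $H$-word of length $2n$, determined locally by the word and determining it locally.

Suppose the component of $z$ is a path.
In the placement of $z$, the pairs $(S,v)$ with $S$ non-empty, $v$-free, and disjoint from the frame correspond one-to-one to the neighbors of $z$.
Moving $S$ by $v$ gives the placement of that neighbor.
At most one such pair has $v=\pm\vw$, at most one has $v=\pm\vy$, and none has $v=\pm\vx$.
\end{lemma}

\begin{proof}
In this proof only, $(a,b)$ denotes the point $-a\vw+b\vy$.
The six directions are then $\pm(1,0)$, $\pm(0,1)$, and $\pm(1,1)=\pm\vx$.
Let $\Lambda=\{1,\dots,m\}$ with $m\ge2$, and let $K=12m-1$.
Each entry of the word will be stored as the one closed gap among $m$ gaps.

\textbf{Blocks and joints.}
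For $1\le k,l\le n$ with $l\in\{k-1,k\}$, \emph{plate} $(k,l)$ is the set of index pairs $(i,j)$ with $(k-1)m\le i\le km$ and $(l-1)m\le j\le lm$.
The plates form a staircase.
There is one block $B_{i,j}$ for each index pair in their union.
Relative to its own origin, a block consists of four arms:
\[
(t,0),\qquad(0,t),\qquad(-t,1),\qquad(1,-t)\qquad\text{for }0\le t\le6.
\]
A joint connects the point $(5,0)$ of $B_{i-1,j}$ to the point $(-6,1)$ of $B_{i,j}$.
Symmetrically, a joint connects $(0,5)$ of $B_{i,j-1}$ to $(1,-6)$ of $B_{i,j}$.

A joint of the first kind starts in direction $(1,1)$ or $(0,1)$.
No move can give it another direction, because the points $(4,0)$ and $(6,0)$ of $B_{i-1,j}$ are occupied.
So the origins of its two blocks always differ by $(12,0)$ or $(11,0)$.
For the second kind they differ by $(0,12)$ or $(0,11)$.

The blocks with a given $i$ are consecutive, as are those with a given $j$.
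Hence the origin of $B_{i,j}$ always has the form $(a_i,b_j)$, where every \emph{gap} $a_i-a_{i-1}$ and $b_j-b_{j-1}$ is $12$ (\emph{open}) or $11$ (\emph{closed}).

\textbf{The frame.}
Fix the origin of $B_{km,lm}$ at $(kK,lK)$ for
\[
(k,l)\in\{(0,0),\,(1,0),\,(n,n-1),\,(n,n)\}\cup\{(k,k-2):2\le k\le n\}.
\]
To do so, attach these blocks rigidly to a line lying along $\{(a,b):a-b=2K+20\}$.
For the first two, prolong the arm $(1,-t)$ until it meets the line.
For the others, prolong the arm $(t,0)$.
These posts point away from the staircase and meet no other block.
The line, the posts, and the fixed blocks form the frame.

Now $a_{km}=b_{km}=kK$ for all $0\le k\le n$.
So exactly one of the $m$ gaps between $a_{(k-1)m}$ and $a_{km}$ is closed.
Let $z_{2k-1}\in\Lambda$ be its number, and define $z_{2k}$ in the same way from the $b_j$.
Ignoring overlaps, the placements correspond one-to-one to the words $z\in\Lambda^{2n}$.

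\textbf{Feelers.}
The gaps $a_i-a_{i-1}$ and $b_j-b_{j-1}$ that cross within a plate stand for values of two consecutive entries.
These are $z_{2k-1},z_{2k}$ in plate $(k,k)$, and $z_{2k-2},z_{2k-1}$ in plate $(k,k-1)$.
If $H$ forbids that pair of values, add two \emph{feelers}: the points $(t,t)$ for $1\le t\le5$ to $B_{i-1,j-1}$, and the points $(-t,-t)$ for $1\le t\le6$ to $B_{i,j}$.

We claim that a placement has no overlap exactly when $z$ is an $H$-word.
Each block lies in $[-6,6]^2$ relative to its origin, so only blocks whose indices differ by at most $1$ can meet.
There are three cases up to symmetry.
\begin{itemize}
\item $B_{i-1,j}$ and $B_{i,j}$.
Points of the former with first coordinate at least $5$ have second coordinate $0$ or $5$.
Points of the latter with first coordinate at most $-5$ have second coordinate $1$, $-5$, or $-6$.
So they do not meet.
\item $B_{i-1,j}$ and $B_{i,j-1}$.
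No block has a point $(a,b)$ with $a\ge5$ and $b\le-5$, so they do not meet.
\item $B_{i-1,j-1}$ and $B_{i,j}$.
They can meet only in the square $[5,6]^2$ of the former, where its only possible point is the feeler tip $(5,5)$.
The latter covers this point exactly when the feelers are present and both gaps are closed.
\end{itemize}
This proves the claim.

\textbf{Moves.}
Changing one entry of an $H$-word to get another translates the blocks between the old and the new closed gap by one unit.
The direction is $\pm(1,0)$ for an odd position and $\pm(0,1)$ for an even one.
So each neighbor of $z$ gives a pair $(S,v)$.

Conversely, any pair $(S,v)$ leads to the placement of another $H$-word.
If $v=\pm(1,1)$, a block $B_{i,j}$ moves exactly when $a_i$ changes, and also exactly when $b_j$ changes.
For each $i$ there is a block $B_{i,lm}$, and $b_{lm}$ is fixed, so nothing moves.
If $v=\pm(1,0)$, only entries in odd positions change.
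These are not consecutive, so each change could also be made alone.
But two different single changes in odd positions would put $z$ on a triangle (same position) or a $4$-cycle (different positions).
So there is at most one such change, and $(S,v)$ performs it.
The case $v=\pm(0,1)$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eval}]
Let each monomer stand for two tape positions, the second being a dummy that $\mathcal{D}$ skips.
Apply Lemma~\ref{lem:path} with $\ell=2M$.
After adding a monomer at each end, we have $n=M+2$ monomers that each know two entries of the initial $H$-word.
The following phases are separated by barriers, whose helpers lie below the line.

\begin{enumerate}
\item \emph{Build.}
Dilate the line by $K$ and extend its ends by $O(1)$ monomers, keeping a copy of $u$.
Each of the $n$ \emph{sections} builds its post and its period of the clockwork, in the initial placement and with rigid bonds in place of joints.
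It also builds a stub of two monomers in the empty space between the line and the blocks, away from the posts.
\item \emph{Unlock.} Make all joints flexible.
\item \emph{Shake.} Each section makes one stroke, as described below.
\item \emph{Lock.} Make all joints rigid, whatever their directions.
\item \emph{Read.}
Each section reads the directions of its joints and, with its neighbors, decodes the displayed symbols.
It then cuts the joints to other sections and removes what it built, leaves first.
\item \emph{Finish.}
If the flag is not set, the section holding it starts an ordinary step-by-step simulation of $\mathcal{D}$ on the copy of $u$.
This overwrites the displayed symbols, and the section waits for it to end.
After another barrier, restore the line to length $M$.
\end{enumerate}

Only in phases 2--4 is the configuration not rigidly connected.
By Lemma~\ref{lem:clock}, the clockwork stays on the path of Lemma~\ref{lem:path}, and the shifts made by barriers, being in direction $\pm\vx$, do not affect it.
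So the result is always $F(u)$.
Everything except the step-by-step simulation is shallow.
It remains to show that this simulation is rarely needed.

\textbf{Strokes.}
A section picks $v$ uniformly from $\{\pm\vw,\pm\vy\}$ using four competing rules.
It attaches a \emph{paddle} monomer to the tip of its stub, rotates that bond so that the paddle moves by $v$ relative to the tip, and deletes the paddle.
Two rotations have displacement $v$ and they use disjoint pairs of neighbors of the tip, so one of them avoids the stub.

If the paddle is the arm, nothing else moves.
If the tip is the arm, the frame moves by $-v$ and leaves behind the largest $v$-free set disjoint from it.
The clockwork then makes its move in direction $v$, if it has one.
So a stroke crosses each edge at the current vertex of the path with probability $1/8$.
Its transition matrix is $I-L/8$, where $L$ is the Laplacian of the path.

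\textbf{Agitation.}
By Lemma~\ref{lem:clock}, the only non-empty proper free sets are the sets $S$ for their direction $v$, and their complements for $-v$.
So for each edge at the current vertex, every monomer has exactly one direction of agitation that crosses it.
With $N$ monomers present, each edge is crossed at rate $N$ in both directions.
A rigid joint disables, in both directions, the edges that would alter it.

\textbf{The final position.}
Condition on the times of the steps taken by the sections and barriers in phases 2--4.
These steps have the same rates for all placements, stroke directions, and arm choices, so the conditioning does not affect the random choices just described.

During the strokes all joints are flexible, so the position is acted on by $n$ factors $I-L/8$ and, with agitation, by factors $e^{-\theta L}$.
These matrices commute, so we may apply $(I-L/8)^n$ first.
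All remaining factors, including those of phase 4, are doubly stochastic and cannot increase the largest probability of a vertex.

The walk with matrix $I-L/8$ is the image, under reflection at the ends of the path, of the walk on $\mathbb{Z}$ that steps each way with probability $1/8$.
After $n$ steps the latter is at any given integer with probability $O(n^{-1/2})$.
The path has at least $2M\ge n$ vertices, so each vertex has at most three preimages within distance $n$ of the start.
Thus each vertex is the final one with probability $O(M^{-1/2})$.

The flag is missing at only $s^{O(1)}$ vertices, and the step-by-step simulation takes $s^{O(1)}$ expected time.
So it contributes $O(s^c/\sqrt{M})$ for some constant $c$.
\end{proof}

\section{Positive Results for Assembly Time}
\label{sec:positive}

For arbitrary computable shapes, Woods et al.\ obtain the following bound.

\begin{theorem}[\cite{Nubots}]
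\label{thm:old}
Suppose a fixed Turing machine decides in time $\tau$ whether a given pixel belongs to a connected shape in an $n\times n$ box.
Then the shape can be assembled from one monomer, with $O(\log n)$ states, in $\log^{O(1)}n+O(\tau)$ expected time.
\end{theorem}

We replace the machine's running time by its logarithm.

\begin{theorem}
\label{thm:main}
For every probabilistic Turing machine $\mathcal{M}$ there is a finite rule set with the following property.
If $\mathcal{M}$ computes a pattern $P$ from $p$ in time $T$, then the rule set assembles $P$ from $p$ in $O(\log(|p|+T))$ expected time.
Every reachable configuration has $(|p|+T)^{O(1)}$ monomers.
\end{theorem}

In the setting of Theorem~\ref{thm:old}, a machine can compute the pixels one after another, so the expected time becomes $O(\log n+\log\tau)$.
This takes $O(1)$ states when the seed is $n$ in binary, or $O(\log n)$ states when a single monomer first writes that seed.
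For instance, any pattern computable in time polynomial in $n$ is built in $O(\log n)$ time.
Unlike the in-place construction of~\cite{Nubots} for patterns with easily computed pixels, ours uses temporary space outside the pattern.

Two more routines are needed.
The first grows the long tail that Theorem~\ref{thm:eval} requires.
The constant-state line growth of~\cite{CXW} takes $O(\log^2 M)$ time, which is too slow for us.
We instead square the length at once, by running uncounted insertions until they hit a roof.

\begin{lemma}
\label{lem:grow}
There is a rule set that takes a line of length $M\ge2$, whose last $n$ monomers are marked, and lengthens the marked part to between $12n$ and $16n^2$ monomers by adding blanks.
The last $6n$ monomers of the result are new and carry a label saying so.
With probability $1-e^{-\Omega(n)}$ the marked part reaches length at least $n^2$.
The routine uses $O(M+n^2)$ monomers, ends with a barrier, and takes $O(\log M)$ expected time.
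\end{lemma}

\begin{proof}
\textbf{The roof.}
Dilate the marked part so that it occupies $(1,0),\dots,(6n,0)$, and build a second chain directly above it.
After a barrier, cut all bonds between the two except the one in column $6n$.
Direct the bonds of the upper chain away from that column, and rotate each from $-\vx$ to $\vw$.
Once the cuts are made nothing blocks these rotations, as every monomer stays in its own column.
The upper chain becomes a \emph{roof} at the points $(c,6n+1-c)$.
Run a barrier for the line and the roof, with the roof's helpers above it.

\textbf{The teeth.}
For $1\le i\le n$, start a vertical \emph{tooth} in column $6i-3$, where the roof has height $6(n-i)+4$.
It consists of an active \emph{pair} of monomers topped by a \emph{cap}.
An active pair tries to make two insertions directly above its lower monomer.
If both succeed, the four monomers become two active pairs.

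To insert between $A$ and $B=A+\vy$, build a bracket $Z_1=A+\vx$, $Z_2=B+\vx$ with rigid bonds $AZ_1$, $Z_1Z_2$, and $Z_2B$.
Cut $AB$ and rotate $Z_2B$ from $-\vx$ to $\vw$, which lifts $B$ and everything above it by one unit.
Fill the hole with a monomer bonded to $A$ and $B$, and remove the bracket.
While waiting for the lift, $Z_2$ counts four steps of rate $1$.
If the count finishes first, $AB$ is restored, the bracket is removed, and the pair \emph{retires}, together with any monomer it has inserted.

Each tooth runs a barrier with helpers on its left, in which the cap and the retired monomers are ready.
Brackets of different pairs occupy different rows, all below the cap, and so they meet neither each other nor the roof.
Helpers stay in the rows of their monomers, on the side where the roof is higher.
Hence a lift is blocked only when the cap is directly below the roof.
We then call the tooth \emph{full}.
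Different teeth evolve independently.

\textbf{Growth of a tooth.}
Until the tooth is full, its pairs form a branching process.
Each has two children with probability $\gamma=(15/16)^2\ge7/8$, and none otherwise.
Let $G_k$ be the size of generation $k$ in this process without the roof.
The extinction probability is $(1-\gamma)/\gamma\le1/7$, so the tooth becomes full with probability at least $6/7$.

We also need that the process does not linger at a small size.
Given $G_k=g\ge1$, we have $G_{k+1}=2X$, where $X$ is binomial with parameters $g$ and $\gamma$.
For $X\ge1$ we have $\frac1X\le\frac1{X+1}+\frac3{(X+1)(X+2)}$.
So
\begin{align*}
\Ex\Big[\tfrac{1}{2X};\,X\ge1\Big]
&\le\frac{1}{2(g+1)\gamma}+\frac{3}{2(g+1)(g+2)\gamma^2}\\
&\le\frac1g\Big(\frac1{2\gamma}+\frac1{4\gamma^2}\Big)\le\frac{44}{49}\cdot\frac1g.
\end{align*}
By induction and Markov's inequality, $\Pr[0<G_k\le3n]\le3n(44/49)^k$.

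Each pair takes $O(1)$ steps of rate at least $1$.
By a Chernoff bound and a union bound over $2^k$ lineages, there is a constant $C$ such that generation $k$ is complete by time $Ck$, except with probability $2^{-k}$.
A tooth has no room for more than $3n$ pairs.
So the probability that some tooth is neither retired nor full, at time $Ck$ after its start, is at most
\[
n\big(3n(44/49)^k+2^{-k}\big).
\]
Therefore all teeth are retired or full after $O(\log M)$ expected time.
In a full tooth no lift succeeds, so the rest of its activity is shallow.

\textbf{Unfolding.}
After a barrier for the whole structure, delete the caps.
Each tooth builds a copy of itself in the next column to the right, bonded to the line at its foot; this fits under the roof.
The roof rotates its bonds from $\vw$ to $\vy$, which keeps its monomers in their own rows and moves them away from the teeth.
Run another barrier for the whole structure, now with the roof's helpers on its right.

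Cut all bonds between each tooth and its copy except the top one, and cut the bond of the line between their feet.
What remains is a single chain that goes up and down every tooth and then up the roof.
Lemma~\ref{lem:fold} straightens it, with the roof as its last $6n$ monomers.

The marked part now has between $12n$ and $6n^2+10n$ monomers.
Each of the first $\lceil n/2\rceil$ teeth contributes at least $4n$ monomers if it became full.
By Hoeffding's inequality, at least $n/4$ of them did, except with probability $e^{-\Omega(n)}$.
\end{proof}

The second routine turns the output of the computation into a pattern.
Like the shape construction of~\cite{Nubots}, it folds a rectangle and then carves it.

\begin{lemma}
\label{lem:print}
Every pattern $P$ has a \emph{blueprint}: a string over a fixed alphabet, of length linear in the bitmap of $P$, computable from the bitmap in polynomial time and linear space.
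A single rule set turns any line of length $M$ consisting of a blueprint followed by blanks into its pattern, using $O(M)$ monomers and $O(\log M)$ expected time.
\end{lemma}

\begin{proof}
Add rows to the bounding box of $P$ until it has at least six.
Call the points of the box outside $P$ \emph{void}.
The blueprint lists the columns of the box, alternately upward and downward, with one \emph{connector} between consecutive columns.
Each symbol gives a color or ``void'', the direction of its column, and which sides of the box it lies on.
We call the monomers of one column of the box a \emph{strand}.

Each blank deletes itself, whatever its surroundings.
This may leave loose fragments for a while.
They form no new bonds and vanish in $O(1)$ levels.
They can postpone a rotation or creation in the main assembly, but cannot change its outcome.

\textbf{Folding.}
Rotate the bonds of each strand to $\vy$ or $-\vy$, leaving the connectors' bonds at $\vx$.
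Lemma~\ref{lem:fold} applies.
Each strand runs its own barrier with helpers on its right, excusing two monomers at each end.
These helpers obstruct nothing: a ready monomer is the only one of its strand in its row, and the connector keeps the next strand two columns away.

When both neighbors of a connector are released, both strands are straight.
The connector then closes the space between them.
At the top, it rotates its second bond to $-\vw$ and then its first bond to $\vy$.
At the bottom, it rotates its first bond to $-\vw$ and then its second bond to $\vy$.
Lemma~\ref{lem:fold} still applies, and the two strands first become adjacent in their correct relative position.

\textbf{Carving.}
Two adjacent released monomers bond rigidly if each still lacks its bond in that direction.
A connector is deleted once its two neighbors are bonded to each other.
A monomer is \emph{complete} when it has formed bonds with all its neighbors in the box and has no connector, and it reports this to those neighbors.
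After reporting, a monomer of $P$ takes its color as its final state.
A void monomer deletes itself once it and all its neighbors have reported.

We claim that any two surviving monomers that are neighbors in the box are joined by a rigid path within their strands and the connector between them.
This is clear within one strand.
For two consecutive strands, list their monomers alternately as $v_1,v_2,\dots$, so that $v_i$ is a neighbor of $v_{i+1}$ and $v_{i+2}$.
If none has been deleted, the strands are joined by the connector or by the bond replacing it.
Otherwise take the maximal run of survivors containing the two given monomers.
It borders a deleted monomer.
The two members of the run nearest to that monomer are complete, and hence bonded to each other.
Every member of the run is joined along its strand to one of these two, which proves the claim.

So the monomers of $P$, which is connected, stay in one rigid component.
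Two strands whose space is not yet closed are intact and contain points of $P$, so they belong to that component too.
A group of void monomers may break off.
By the claim, each of its members already has the correct partner in place for every bond it still lacks.
The group therefore forms no wrong bonds, and vanishes without needing to move.
The whole routine is shallow, and leaves exactly $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With polynomial loss in $T$, assume that $\mathcal{M}$ has a single one-way infinite tape.

\textbf{One attempt.}
Define a length-preserving function $F$ as follows.
Its input has length $s$, and holds $p$, interspersed with blanks, on one track and $s$ bits on another.
It runs $\mathcal{M}$ on $p$ for up to $s-1$ steps, using the bits as coin flips, and reports one of three outcomes in the first cell.
\begin{itemize}
\item \emph{Done}: $\mathcal{M}$ outputs a pattern whose blueprint fits in $s$ cells. Then $F$ writes the blueprint, followed by blanks.
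\item \emph{Retry}: $\mathcal{M}$ outputs ``fail''. Then $F$ leaves $p$ in place.
\item \emph{Grow}: anything else. Again $F$ leaves $p$ in place.
\end{itemize}
This takes polynomial time and linear space, so Theorem~\ref{thm:eval} applies with some constant $c$.
Fix $r$ with $2^r\ge4c$.

\textbf{The system.}
First the end monomers of the input identify themselves by their empty neighbors, one blank is appended, and a barrier is run.
The system then repeats the following \emph{stage}, where $n$ is the length of the line at the start of the stage.
\begin{enumerate}
\item Apply Lemma~\ref{lem:grow} to the whole line.
Call the last $6n$ monomers the \emph{tail}.
The rest has length $s$, with $6n\le s\le16n^2$.
\item Apply Lemma~\ref{lem:grow} to the tail $r$ times, giving total length $M$.
\item Let each of the first $s$ monomers draw a random bit, and apply Theorem~\ref{thm:eval}.
Send the outcome to all monomers with two barriers.
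\item On \emph{retry}, repeat step 3.
On \emph{grow}, begin a new stage.
On \emph{done}, apply Lemma~\ref{lem:print}.
\end{enumerate}
The only pattern this can produce is $P$.

\textbf{Running time.}
We always have $M\le n^{O(1)}$.
Except with probability $O(e^{-\Omega(n)})$, we also have $M\ge n^{4c}$, and then $s^c/\sqrt{M}=O(1)$.
In the exceptional case $s^c/\sqrt{M}\le n^{O(1)}$, which adds $O(1)$ to the expectation.
Each execution of step 3 ends in \emph{retry} with probability at most $1/2$.
So a stage takes $O(\log n)$ expected time.

There is a threshold $B=O(|p|+T)$ such that no stage with $n\ge B$ ends in \emph{grow}.
Hence all lengths are at most $B^{O(1)}$, which gives the bound on monomers.
Each stage increases the length, and for $n$ above a constant it at least squares the length with probability at least $1/2$.
So for each $j$, the expected number of stages that start with $2^j\le\log_2n<2^{j+1}$ is $O(1)$.
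Summing the costs $O(2^j)$ over all $j$ with $2^j=O(\log B)$ gives $O(\log B)$.
\end{proof}

Without agitation the workspace also has polynomial area, the measure used in~\cite{CXW}.
Indeed, the configuration is connected until Lemma~\ref{lem:print} is applied, and only $O(M)$ movements occur after that.

\section{Negative Results for Assembly Time}
\label{sec:negative}

We now show that no rule set achieves more than this exponential speed-up.
The proof combines a bound on growth with the fact, due to Woods et al.~\cite{Nubots}, that a single transition can be simulated in polynomial time.

\begin{theorem}
\label{thm:converse}
Fix a rule set.
There is a probabilistic Turing machine that, whenever the rule set assembles $P$ from $p$ in expected time at most $t\in\mathbb{N}$, computes $P$ from $(p,t)$ in time $|p|^{O(1)}2^{O(t)}$.
If the machine is also given a bound $N$ on the number of monomers in all reachable configurations, time $(Nt)^{O(1)}$ suffices.
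\end{theorem}

\begin{proof}
Let there be $r\ge1$ rules, and let $N(\theta)$ be the number of monomers at time $\theta$.
Each rule applies in at most $N(\theta)$ places and creates at most one monomer.
So $N(\theta)$ is dominated by a pure birth process of rate $r$ per individual, and $\Ex[N(\theta)]\le|p|e^{r\theta}$.

Transitions, including agitations, occur at total rate at most $(r+6)N(\theta)$.
Their expected number up to time $4t$ is therefore at most $7|p|e^{4rt}$.
By two applications of Markov's inequality, $P$ is reached within $56|p|e^{4rt}$ transitions with probability at least $1-\frac14-\frac18$.
Given the bound $N$, the same holds with $32(r+6)Nt$ transitions.

The machine simulates this many transitions.
It finds smallest free sets by graph search.
It samples each transition by rejection sampling, cut off so that the total probability of giving up is at most $1/8$.
If it reaches a pattern to which no rule applies, it outputs that pattern, and otherwise it outputs ``fail''.
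Such a pattern can never change, and the system reaches $P$ with probability $1$, so the pattern is $P$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:converse} together answer the question of Chen, Xin, and Woods.

\begin{corollary}
\label{cor:classes}
The languages decided by nubots on inputs of length $n$ are exactly
\begin{enumerate}
\item $\mathrm{ZPP}$, in $O(\log n)$ expected time;
\item $\mathrm{ZPP}$, in polylogarithmic (or even polynomial) expected time with polynomially many monomers;
\item $\mathrm{ZPTIME}(2^{\log^{O(1)}n})$, in polylogarithmic expected time;
\item $\mathrm{ZPEXP}$, in polynomial expected time.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply the two theorems to patterns consisting of one monomer.
\end{proof}

In particular, logarithmic-time nubots are not confined to $\mathrm{NC}$ unless $\mathrm{NC}=\mathrm{P}$, and polynomial-time nubots are not confined to $\mathrm{PSPACE}$ unless $\mathrm{PSPACE}=\mathrm{EXP}$.

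The bounds also match for each individual pattern.
Fix an efficient universal probabilistic machine $\mathcal{U}$.
Let $\zKt(P)$ be the least value of $|p|+\log_2T$ such that $\mathcal{U}$ computes $P$ from $p$ in time $T$.
This is a zero-error version (cf.~\cite{HLO}) of Levin's time-bounded Kolmogorov complexity~\cite{Levin}.
It plays the role for active self-assembly that Kolmogorov complexity plays for tiles~\cite{SW}, but accounts for time and needs no scaling.

\begin{corollary}
\label{cor:kt}
There is a single rule set that assembles every pattern $P$ from some seed $p$ in an expected time $t$ with $|p|+t=O(\zKt(P))$.
Conversely, if a rule set assembles $P$ from $p$ in expected time $t$, then $|p|+t=\Omega(\zKt(P))$, where the constant depends only on the rule set.
\end{corollary}

\begin{proof}
For the first statement, apply Theorem~\ref{thm:main} to $\mathcal{U}$.
For the second, give $\mathcal{U}$ the machine of Theorem~\ref{thm:converse} together with $p$ and $\lceil t\rceil$.
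This program has length $O(|p|+t)$, and the logarithm of its running time is also $O(|p|+t)$.
\end{proof}

\end{document}
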